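\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathit{OPT}}

\title{Machine Activation via Greedy Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the machine activation problem, $n$ jobs must be scheduled on unrelated
machines, and every machine that is used incurs an activation cost. Let $\OPT$
be the least cost of achieving makespan $T$, with costs scaled to be at most
$1$. Khuller, Li and Saha showed how to find, for any $\epsilon>0$, a schedule
with makespan $(2+\epsilon)T$ and cost
$2(1+\frac1\epsilon)(\ln\frac{n}{\OPT}+1)\OPT$.

We give a short proof of this theorem, which also removes the leading factor $2$
from the cost. We solve one linear program, use its solution to divide the
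machines into slots, and activate machines greedily until all jobs can be
matched to active slots. The algorithm is deterministic, and its analysis needs
only two textbook facts about bipartite matchings.
\end{abstract}

\section{Introduction}

A data center that is built for peak demand has spare machines most of the time,
and can save energy by turning some of them off. Since the machines differ in
speed, in power use and in the data they hold, the choice of which ones to keep
running cannot be separated from the assignment of the work.

Khuller, Li and Saha \cite{KLS} modeled this as the \emph{machine activation}
problem. There is a set $J$ of $n$ jobs and a set $M$ of $m$ machines. Job $j$
takes time $p_{i,j}\in[0,\infty]$ on machine $i$, and activating machine $i$
costs $a_i\ge0$. A schedule assigns every job to an active machine, and its
makespan is the largest total processing time on a machine. Given $T$, let
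$\OPT$ be the least activation cost of a schedule with makespan at most $T$. The
main theorem of \cite{KLS} says that, for every $\epsilon>0$, one can
efficiently find a schedule with
\begin{equation}\label{eq:kls}
\text{makespan}\le(2+\epsilon)T,\qquad
\text{cost}\le 2\Bigl(1+\frac1\epsilon\Bigr)\Bigl(\ln\frac{n}{\OPT}+1\Bigr)\OPT .
\end{equation}

The term $\ln(n/\OPT)$ depends on the unit of cost, which \cite{KLS} leaves
implicit. Some convention is necessary, since for one job and one machine of
cost $3$ the bound would be negative. As is usual for covering problems
\cite{Sri}, we read \eqref{eq:kls} with costs scaled so that $a_i\le1$. Then
$\OPT\le n$, because at most $n$ machines are needed. We derive \eqref{eq:kls}
from a bound that holds for arbitrary costs.

\subsection{Related Work on Scheduling}

Without activation costs, the problem is makespan minimization on unrelated
machines, for which Lenstra, Shmoys and Tardos \cite{LST} gave a
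$2$-approximation. Shmoys and Tardos \cite{ST} round a fractional schedule by
cutting each machine into slots and matching jobs to slots. Li \cite{Li} uses
slots holding $1/(1+\epsilon)$ of a job, so that the matching can be found
faster. Our graph is a variant of these constructions, and Lemma~\ref{lem:load}
is the load bound of \cite{ST} written as an integral.

Choosing greedily by the growth of a maximum matching or flow is also a known
idea. It is a case of Wolsey's algorithm \cite{Wol}, and is used for covering
with hard capacities \cite{CN} and for power minimization \cite{DZ}. Our
charging argument is the standard one for set cover \cite{Chv}. Kolliopoulos and
Young \cite{KY} use a $(1+\epsilon)$ slack to avoid a large integrality gap in
covering programs, and the slack plays a similar role here.

\subsection{Related Work on Energy Minimization}

The proof of \eqref{eq:kls} in \cite{KLS} splits an LP solution into two graphs
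by dependent rounding. It breaks the cycles of the first graph and rounds the
resulting forest, applies a set cover rounding theorem to the second, and then
balances three parameters. We keep its LP, its ratios $x_{i,j}/y_i$, and the
idea of classifying jobs by a threshold on their fractional assignment.

The simplest earlier argument we know of is the greedy algorithm in the same
paper, which achieves makespan $2T$ and cost $(1+\ln n)\OPT$. It solves an LP for
every candidate machine in every step. Its analysis rests on three theorems:
Fleischer's submodularity theorem for generalized flows \cite{Fle}, Wolsey's
bound for submodular cover \cite{Wol}, and the rounding of \cite{ST}. That
guarantee is better than ours in makespan and in the coefficient of the
logarithm, but it has $\ln n$ in place of $\ln(n/\OPT)$ and so does not imply
\eqref{eq:kls}. Li and Khuller \cite{LK} extend the greedy approach to
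load-dependent activation costs, again rounding a fractional assignment at the
end, and also treat machines with several linear constraints. Azar and Panigrahi
\cite{AP} study the online problem.

\subsection{Our Contributions}

\begin{itemize}
\item A self-contained proof of \eqref{eq:kls}, with half the stated cost
(Section~\ref{sec:main}). The idea is to build the slots \emph{before} choosing
the machines. Every matching then has small makespan, and the number of
unmatched jobs is an integer measure of progress. One short counting argument
(Lemma~\ref{lem:progress}) compares this progress with the LP cost. No dependent
rounding, cycle breaking, generalized flow or submodularity is needed.
\item A short deduction of the result of \cite{KLS} for assignment costs
(Section~\ref{sec:assign}).
\end{itemize}

\section{Greedy Rounding for Machine Activation on Unrelated Machines}
\label{sec:main}

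We use the relaxation of \cite{KLS}, in which $y_i$ is the extent to which
machine $i$ is active and $x_{i,j}$ is the fraction of job $j$ that it receives.
We fix $x_{i,j}=0$ whenever $p_{i,j}>T$, and take $\infty\cdot0=0$.
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad &\textstyle\sum_i a_iy_i\\
\text{s.t.}\quad &\textstyle\sum_i x_{i,j}=1 &&\forall j\in J\\
&0\le x_{i,j}\le y_i\le1 &&\forall i\in M,\ j\in J\\
&\textstyle\sum_j p_{i,j}x_{i,j}\le Ty_i &&\forall i\in M
\end{aligned}
\end{equation}
A schedule with makespan at most $T$ gives a feasible solution of the same cost.
Let $(x,y)$ be an optimal solution, and suppose its cost is at most $A$. Discard
the machines with $y_i=0$, and put $z_{i,j}=x_{i,j}/y_i$ for the others. Then
\begin{equation}\label{eq:z}
x_{i,j}\le z_{i,j}\le1
\qquad\text{and}\qquad
\sum_j p_{i,j}z_{i,j}\le T .
\end{equation}

The rounding has two steps:
\begin{enumerate}
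\item \emph{Creating the slots:} build a bipartite graph $G$ between jobs and
slots on the machines.
\item \emph{Activating the machines:} add machines greedily until all jobs can
be matched to active slots.
\end{enumerate}

We use two standard facts about bipartite graphs \cite{LP}. First, by K\H{o}nig's
theorem, if $U$ is one side of the graph then a maximum matching has size
$\min_{X\subseteq U}\bigl(|U\setminus X|+|N(X)|\bigr)$, where $N(X)$ is the set
of neighbors of $X$. Second, augmenting paths turn any matching into a maximum
matching in which all previously matched vertices are still matched.

\subsection{Creating the Slots}

For a machine $i$ and $t\ge0$, define
\[
w_i(t)=\Bigl\lceil(1+\epsilon)\sum_{j:\,p_{i,j}\ge t}z_{i,j}\Bigr\rceil .
\]
This function is non-increasing, and it is zero for $t>T$. Give machine $i$
slots numbered $1,\dots,w_i(0)$. In the graph $G$, job $j$ is adjacent to the
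first $w_i(p_{i,j})$ slots of each machine $i$. A matching in $G$ assigns each
matched job to the machine that owns its slot.

\begin{lemma}\label{lem:load}
Any matching in $G$ puts a load of at most $(2+\epsilon)T$ on every machine.
\end{lemma}
\begin{proof}
Let $J_i$ be the set of jobs matched to machine $i$. Those with $p_{i,j}\ge t$
occupy distinct slots among the first $w_i(t)$. Using $\lceil u\rceil\le1+u$ and
\eqref{eq:z}, we get
\[
\sum_{j\in J_i}p_{i,j}
=\int_0^\infty\bigl|\{j\in J_i:p_{i,j}\ge t\}\bigr|\,dt
\le\int_0^T w_i(t)\,dt
\le T+(1+\epsilon)\sum_j p_{i,j}z_{i,j}
\le(2+\epsilon)T .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:match}
For any set $U$ of jobs and any set $S$ of machines, there is a matching between
$U$ and the slots of $S$ of size at least
$\sum_{j\in U}\min\bigl\{1,\,(1+\epsilon)\sum_{i\in S}z_{i,j}\bigr\}$.
\end{lemma}
\begin{proof}
Consider the subgraph on $U$ and the slots of $S$, and let $X\subseteq U$. If
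$X$ is nonempty, then the job of $X$ that is shortest on machine $i$ is adjacent
to at least $(1+\epsilon)\sum_{j\in X}z_{i,j}$ slots of $i$, by the definition
of $w_i$. Summing over $i\in S$ shows that, for every $X$,
\[
|U\setminus X|+|N(X)|\ \ge\ \sum_{j\in U\setminus X}1
+\sum_{j\in X}(1+\epsilon)\sum_{i\in S}z_{i,j}.
\]
The right side is at least the claimed size, so K\H{o}nig's theorem completes the
proof.
\end{proof}

\subsection{Activating the Machines}

For a set $S$ of machines, let $d(S)$ be the number of jobs left unmatched by a
maximum matching between $J$ and the slots of $S$. The \emph{gain} of a machine
$i\notin S$ is the nonnegative integer $g_i(S)=d(S)-d(S\cup\{i\})$.

\begin{tabbing}
\hspace{2em}\=\hspace{2em}\=\kill
\>\textbf{Algorithm GREEDY-MATCHING}\\
\>$S\leftarrow\emptyset$;\\
\>\textbf{while} $d(S)>0$ \textbf{do}\\
\>\>among the machines $i\notin S$ with $g_i(S)>0$, add to $S$ one minimizing $a_i/g_i(S)$;\\
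\>activate $S$, and assign the jobs by matching all of them to slots of $S$.
\end{tabbing}

The next lemma shows that the inactive machines always offer enough gain.

\begin{lemma}\label{lem:progress}
For every set $S$ of machines,
$\displaystyle\sum_{i\notin S}y_i\,g_i(S)\ge\frac{\epsilon}{1+\epsilon}\,d(S)$.
\end{lemma}
\begin{proof}
Let $B$ be the set of jobs $j$ with $\sum_{i\in S}x_{i,j}\ge\frac1{1+\epsilon}$.
Since $z_{i,j}\ge x_{i,j}$, Lemma~\ref{lem:match} matches all of $B$ to slots of
$S$. Augment this to a maximum matching between $J$ and the slots of $S$, and let
$U$ be the set of unmatched jobs. Then $|U|=d(S)$ and $U\cap B=\emptyset$, so
every $j\in U$ has $\sum_{i\notin S}x_{i,j}\ge\frac{\epsilon}{1+\epsilon}$.

Now take a machine $i\notin S$. Since $z_{i,j}\le1$, Lemma~\ref{lem:match}
matches at least $\sum_{j\in U}z_{i,j}$ jobs of $U$ to slots of $i$. These edges
can be added to the maximum matching above, so
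$g_i(S)\ge\sum_{j\in U}z_{i,j}$. Therefore
\[
\sum_{i\notin S}y_i\,g_i(S)\ \ge\ \sum_{j\in U}\sum_{i\notin S}x_{i,j}
\ \ge\ \frac{\epsilon}{1+\epsilon}\,d(S).\qedhere
\]
\end{proof}

\subsection{Bounding the Activation Cost}

Write $a_{\max}=\max_i a_i$. Lemmas~\ref{lem:load} and~\ref{lem:progress} give
the main result.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$, and suppose that LP \eqref{eq:lp} has a solution of cost at
most $A$. Then a schedule with makespan at most $(2+\epsilon)T$ and activation
cost at most
\begin{equation}\label{eq:cost}
\Bigl(1+\frac1\epsilon\Bigr)\sum_{r=1}^n\min\Bigl\{a_{\max},\frac Ar\Bigr\}
\end{equation}
can be found in deterministic polynomial time. This cost is at most
$(1+\frac1\epsilon)(\ln n+1)A$. If $a_{\max}\le1$ and $0<A\le n$, it is also at
most $(1+\frac1\epsilon)(\ln\frac nA+1)A$.
\end{theorem}
\begin{proof}
While $d(S)>0$, Lemma~\ref{lem:progress} provides a machine with positive gain.
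So the algorithm matches all jobs within $n$ iterations, and
Lemma~\ref{lem:load} bounds the makespan.

Consider an iteration that starts with $d=d(S)$ and selects a machine with gain
$g$ and cost $\rho g$. By the greedy choice, $a_i\ge\rho\,g_i(S)$ for all
$i\notin S$. Hence
\[
A\ \ge\ \sum_{i\notin S}a_iy_i\ \ge\ \rho\sum_{i\notin S}y_i\,g_i(S)
\ \ge\ \rho\,\frac{\epsilon}{1+\epsilon}\,d .
\]
Also $\rho\le a_{\max}$, because $g\ge1$. Thus
$\rho\le(1+\frac1\epsilon)\min\{a_{\max},A/r\}$ for every $1\le r\le d$. Pay for
the machine by charging $\rho$ to each of the $g$ integers $r=d-g+1,\dots,d$. As
$d(S)$ falls from $n$ to $0$, each of $1,\dots,n$ is charged exactly once, which
proves \eqref{eq:cost}.

The sum in \eqref{eq:cost} is at most $\sum_{r=1}^nA/r\le(\ln n+1)A$. If
$a_{\max}\le1$ and $0<A\le n$, it is also at most
\[
\int_0^n\min\{1,A/t\}\,dt=A+A\ln\frac nA .
\]

The algorithm solves one LP and $O(mn)$ matching problems. Only the first $n$
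slots of each machine need to be stored, since a matched job can always move to
an earlier free slot of its machine.
\end{proof}

Taking $A=\OPT$ gives \eqref{eq:kls} without its leading factor $2$. (If
$\OPT=0$, the schedule has cost $0$.) The algorithm does not need to know $\OPT$.
If instead a budget $A$ is given and the processing times are integers, binary
search finds the least integer $T$ for which \eqref{eq:lp} has a solution of
cost at most $A$. This $T$ is at most the optimal makespan within the budget.

\section{Minimizing Activation and Assignment Costs Together}
\label{sec:assign}

Suppose that placing job $j$ on machine $i$ also costs $c_{i,j}\ge0$, and let
$\OPT>0$ now be the least total cost of a schedule with makespan at most $T$. The
filtering technique of Lin and Vitter \cite{LV} reduces this problem to
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:assign}
Let $a_{\max}\le1$ and $L=1+\max\{0,\ln\frac{n}{\OPT}\}$. For any $\epsilon>0$, a
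schedule with makespan at most $(2+\epsilon)(1+\epsilon)T$ and total cost at most
$(1+\frac1\epsilon)\bigl(1+(1+\epsilon)L\bigr)\OPT$ can be found in polynomial
time.
\end{theorem}
\begin{proof}
Solve \eqref{eq:lp} with $\sum_{i,j}c_{i,j}x_{i,j}$ added to the objective, and
let $C_j=\sum_i c_{i,j}x_{i,j}$. Forbid every pair with
$c_{i,j}>(1+\frac1\epsilon)C_j$ by setting $p_{i,j}=\infty$. Any schedule that
avoids these pairs has assignment cost at most $(1+\frac1\epsilon)\OPT$.

By Markov's inequality, the forbidden pairs carry at most
$\frac{\epsilon}{1+\epsilon}$ of each job. Setting them to zero and rescaling
gives a fractional assignment $x'\le(1+\epsilon)x$. Let
$y'_i=\min\{1,(1+\epsilon)y_i\}$. Then $x'_{i,j}\le y'_i$ and
$\sum_j p_{i,j}x'_{i,j}\le(1+\epsilon)Ty'_i$. So $(x',y')$ is feasible for
\eqref{eq:lp} with makespan $(1+\epsilon)T$, and has cost at most
$(1+\epsilon)\OPT$. Theorem~\ref{thm:main} now gives the stated makespan, and an
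activation cost of at most
\[
\Bigl(1+\frac1\epsilon\Bigr)(1+\epsilon)\sum_{r=1}^n\min\Bigl\{1,\frac{\OPT}{r}\Bigr\}
\le\Bigl(1+\frac1\epsilon\Bigr)(1+\epsilon)L\cdot\OPT .\qedhere
\]
\end{proof}

With $\epsilon=\frac14$, the makespan is at most $3T$ and the cost is
$O(L)\cdot\OPT$. For costs in $[0,1]$, this implies the guarantee of
\cite[Section~3]{KLS}, which has makespan $(3+\epsilon)T$ and cost
$O(\log\frac{n+m}{\OPT}+1)\OPT$.

\section{Conclusions}

Once the slots are fixed, machine activation can be analyzed in the same way as
greedy set cover. The extra $\epsilon T$ in the makespan is needed only for
Lemma~\ref{lem:progress}, where it ensures that every job still waiting for a
slot has an $\frac{\epsilon}{1+\epsilon}$ share of its fractional assignment on
inactive machines. We do not know an equally short argument that achieves
makespan $2T$.

\begin{thebibliography}{99}\small

\bibitem{AP} Y.~Azar and D.~Panigrahi. Online load balancing on unrelated
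machines with startup costs. arXiv:1203.4619, 2012.

\bibitem{CN} J.~Chuzhoy and J.~Naor. Covering problems with hard capacities.
\emph{SIAM J. Comput.} 36(2), 2006.

\bibitem{Chv} V.~Chv\'atal. A greedy heuristic for the set-covering problem.
\emph{Math. Oper. Res.} 4(3), 1979.

\bibitem{DZ} E.~D. Demaine and M.~Zadimoghaddam. Scheduling to minimize power
consumption using submodular functions. In \emph{SPAA}, 2010.

\bibitem{Fle} L.~Fleischer. Data center scheduling, generalized flows, and
submodularity. In \emph{ANALCO}, 2010.

\bibitem{KLS} S.~Khuller, J.~Li and B.~Saha. Energy efficient scheduling via
partial shutdown. In \emph{SODA}, 2010. arXiv:0912.1329.

\bibitem{KY} S.~G. Kolliopoulos and N.~E. Young. Approximation algorithms for
covering/packing integer programs. \emph{J. Comput. Syst. Sci.} 71(4), 2005.

\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys and \'E.~Tardos. Approximation
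algorithms for scheduling unrelated parallel machines. \emph{Math. Program.} 46,
1990.

\bibitem{LK} J.~Li and S.~Khuller. Generalized machine activation problems. In
\emph{SODA}, 2011.

\bibitem{Li} S.~Li. Nearly-linear time LP solvers and rounding algorithms for
scheduling problems. arXiv:2111.04897, 2021.

\bibitem{LV} J.-H. Lin and J.~S. Vitter. $\epsilon$-approximations with minimum
packing constraint violation. In \emph{STOC}, 1992.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}.
North-Holland, 1986.

\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the
generalized assignment problem. \emph{Math. Program.} 62, 1993.

\bibitem{Sri} A.~Srinivasan. Improved approximation guarantees for packing and
covering integer programs. \emph{SIAM J. Comput.} 29(2), 1999.

\bibitem{Wol} L.~A. Wolsey. An analysis of the greedy algorithm for the
submodular set covering problem. \emph{Combinatorica} 2(4), 1982.

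\end{thebibliography}

\end{document}
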